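\documentclass[a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round,comma,authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark*}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bAL}{\hat\beta_{\textnormal{\tiny AL}}}
\newcommand{\bLS}{\hat\beta_{\textnormal{\tiny LS}}}
\newcommand{\bLSj}{\hat\beta_{\textnormal{\tiny LS},j}}
\newcommand{\pto}{\overset{p}{\longrightarrow}}
\newcommand{\dto}{\overset{d}{\longrightarrow}}

\setlist[enumerate]{label=(\alph*),ref=(\alph*)}

\begin{document}

\title{A Short Proof of the Coverage Theorem for Confidence Regions
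Based on the Adaptive Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study confidence regions centered at the adaptive Lasso estimator
in a linear model of fixed dimension, where each component has its own
tuning parameter and the largest of these diverges. \cite{AS23} found
a compact set $\M$ such that regions built from open supersets of $\M$
have minimal coverage tending to one, while regions built from
shrunken versions of $\M$ have minimal coverage tending to zero. Their
proof passes through the limit distributions of the estimator along
moving parameters. We give a direct proof of about one page. After a
change of variables, the first statement follows from the first-order
condition and the second from completing a square. The argument covers
all tuning regimes of the original theorem as well as its refinements,
and it dispenses with one of its hypotheses.
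\end{abstract}

\section{Introduction} \label{sec:intro}

The adaptive Lasso of \cite{Zou06} modifies the Lasso of
\cite{Tibshirani96} by weighting the penalty with a preliminary
estimator. It can be tuned to select the correct model with
probability tending to one, but its error then has a bias which, in
the worst case over the parameter space, dominates the sampling noise.
\cite{PS09,PS10} describe this effect and its consequences for
confidence intervals when the regressors are orthogonal, and
\cite{ES18} construct uniformly valid regions for the ordinary Lasso
in general low-dimensional designs.

For the adaptive Lasso in general low-dimensional designs, the central
result is Theorem~9 of \cite{AS23}; see also \cite{Amann18}.\footnote{Numbers
of results in \cite{AS23} refer to the arXiv version.} It identifies
an explicit set $\M$ at which the minimal asymptotic coverage jumps
from zero to one. The proof first finds the limit of each penalty term,
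case by case. It then shows that the minimizers converge, using ideas
of \cite{Pollard91} and the epiconvergence theory of \cite{Geyer96},
with extra care because the limiting objective can be infinite. A
second case analysis identifies the union of all limiting minimizers
with $\M$. \cite{RS25} extend the construction to cointegrating
regressions and likewise base it on moving-parameter limit theory.

\smallskip

In this paper, we prove the theorem without any of these three steps.
We center the objective at the least-squares (LS) estimator and write
it in terms of a vector $q$ of rescaled \emph{reciprocals} of the LS
coefficients. It then becomes
$$
u'C_nu + 2\sum_{j=1}^p |\ell_j - q_ju_j|,
$$
where $C_n$ is the normalized Gram matrix and $\ell$ holds the
normalized tuning parameters. The minimizer always satisfies
$u_j(C_nu)_j \leq \ell_j$ for all $j$. Conversely, any point $m$
satisfying these inequalities is the minimizer when $q = C_nm$. These
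are the finite-sample versions of the inequalities defining $\M$, and
the two observations give the two halves of the theorem.

Several ingredients have precedents. The inequality $u_j(C_nu)_j \leq
\ell_j$ is Lemma~1 of \cite{AS23}. They use it for a heuristic
explanation of $\M$ after their Proposition~8 and, when all components
are penalized, for a finite-sample coverage bound in their Lemma~13.
Our proof of the first half completes that heuristic. Measuring
coefficients relative to their LS estimates goes back to the
nonnegative garrote of \cite{Breiman95}, whose connection with the
adaptive Lasso is noted by \cite{Zou06}. \cite{ES18} find worst cases
for the Lasso by passing to a linear penalty. What we add is the
formulation in terms of $q$ and the resulting bound in
Lemma~\ref{lem:LS}\ref{item:square}, which replaces the limit theory.

\smallskip

Section~\ref{sec:setting} fixes the model and notation.
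Section~\ref{sec:LS} contains the change of variables and the one
lemma we need, and Section~\ref{sec:conf} the theorem on confidence
regions. Section~\ref{sec:dist}, on which the theorem does not depend,
recovers the limit distributions from the same lemma.
Section~\ref{sec:summary} concludes, and the proofs are collected in
Appendix~\ref{sec:proofs}.

\section{Setting and Notation} \label{sec:setting}

We work in the setting of \cite{AS23}. Let $y = X\beta + \eps$ with
unknown $\beta \in \R^p$ and non-random $X \in \R^{n \times p}$ of
rank $p$, where $C_n = X'X/n$ tends to a positive definite matrix $C$.
The errors are i.i.d.\ with mean zero and finite variance $\sigma^2$.
Under every $\beta$, all components of $\bLS = (X'X)^{-1}X'y$ are
assumed to be non-zero almost surely, so that in particular $\sigma >
0$. Given non-random tuning parameters $\lambda_j \geq 0$, the adaptive
Lasso $\bAL$ is the unique minimizer of
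$$
L_n(b) = \|y - Xb\|^2 + 2\sum_{j=1}^p \lambda_j \frac{|b_j|}{|\bLSj|}.
$$
Put $\lambda^* = \max_j \lambda_j$. Throughout, we assume that
$\lambda^* \to \infty$ and that
$$
\ell_j = \frac{\lambda_j}{\lambda^*} \to \lambda^0_j \in [0,1], \qquad
r_j = \frac{\lambda_j}{\sqrt{\lambda^*}} \to \frac{1}{\psi_j}
\quad \text{with } \psi_j \in [0,\infty].
$$
Here $1/0 = \infty$ and $1/\infty = 0$, so an unpenalized component
has $\psi_j = \infty$. Since $r_j = \sqrt{\lambda^*}\ell_j$, we have
$\psi_j = 0$ whenever $\lambda^0_j > 0$. Dependence on $n$ is mostly
left implicit, $e_j$ is the $j$-th unit vector, and $t_+ = \max(t,0)$.

The law of $Z_n = \sqrt{n}(\bLS - \beta)$ does not depend on $\beta$.
Like \cite{AS23}, we use the classical central limit theorem $Z_n \dto
Z \sim N(0,\sigma^2C^{-1})$.\footnote{It holds when $X$ consists of
the first $n$ rows of a fixed sequence. The remark in
Appendix~\ref{app:conf} shows that Theorem~\ref{thm:conf} does not
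need this proviso.} Distribution functions converge uniformly when
their limit is continuous (P\'olya's theorem), so for each $j$
\begin{equation} \label{eq:Z}
Z_{n,j} = O_p(1) \quad \text{and} \quad
\sup_{a \in \R} \P(|Z_{n,j} - a| < t_n) \to 0
\ \text{ whenever } t_n \to 0.
\end{equation}
This is the only probabilistic input to the main theorem.

\section{Relationship to the LS estimator} \label{sec:LS}

Define $q \in \R^p$ by
\begin{equation} \label{eq:q}
q_j = -\frac{r_j}{\sqrt{n}\,\bLSj} = -\frac{r_j}{\sqrt{n}\beta_j + Z_{n,j}}
\end{equation}
and substitute $b = \bLS + \sqrt{\lambda^*/n}\,u$ in $L_n$. The normal
equations give $\|y - Xb\|^2 = \|y - X\bLS\|^2 + \lambda^*u'C_nu$, and
$\lambda_jb_j/\bLSj = \lambda^*(\ell_j - q_ju_j)$. Hence $\hat u =
\sqrt{n/\lambda^*}(\bAL - \bLS)$ minimizes
\begin{equation} \label{eq:F}
F(u) = u'Au + 2\sum_{j=1}^p |\ell_j - q_ju_j|
\end{equation}
with $A = C_n$. The following lemma about such minimizers is
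deterministic.

\begin{lemma}[Two bounds for the minimizer] \label{lem:LS}
Let $A$ be symmetric positive definite, $\ell \in [0,\infty)^p$ and $q
\in \R^p$, and let $\hat u$ minimize \eqref{eq:F}.
\begin{enumerate}
\item \label{item:kkt} For all $j$, we have $|(A\hat u)_j| \leq |q_j|$
and $\hat u_j(A\hat u)_j \leq \ell_j$.
\item \label{item:square} With $v = A^{-1}q$, we have
$(\hat u - v)'A(\hat u - v) \leq 4\sum_{j=1}^p (q_jv_j - \ell_j)_+$.
\end{enumerate}
\end{lemma}

Part~\ref{item:kkt} confines $\hat u$ to the set $\{m: m_j(Am)_j \leq
\ell_j \text{ for all } j\}$. Part~\ref{item:square} shows that $\hat
u = A^{-1}q$ if $A^{-1}q$ lies in this set, and bounds the difference
if it does not. To steer the estimator towards a point $m$ of the set,
it is therefore enough to steer $q$ towards $Am$. By \eqref{eq:q},
this can be done one coordinate at a time.

\section{Confidence regions} \label{sec:conf}

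For $d > 0$, let
$$
\M_d = \left\{m \in \R^p : m_j(Cm)_j \leq d\lambda^0_j \text{ for all } j,
\text{ and } (Cm)_j = 0 \text{ if } \psi_j = \infty\right\}
$$
and $\M = \M_1$. These are the sets of \cite{AS23}, since the
inequality is automatic when $(Cm)_j = 0$. For a Borel set $\K
\subseteq \R^p$, denote the minimal coverage probability of the
associated region by
$$
\pi_n(\K) = \inf_{\beta \in \R^p}
\P_\beta\Big(\beta \in \bAL - \sqrt{\lambda^*/n}\;\K\Big).
$$

\begin{theorem}[Confidence regions] \label{thm:conf}
Let $\lambda^* \to \infty$.
\begin{enumerate}
\item \label{item:one} If $\O$ is open and contains $\M$, then
$\pi_n(\O) \to 1$.
\item \label{item:zero} Let $m \in \M$ satisfy $(Cm)_j = 0$ whenever
$\psi_j > 0$. If $\K$ is closed and $m \notin \K$, then $\pi_n(\K) \to
0$.
\item \label{item:d} If $0 < d < 1$, then $\pi_n(\M_d) \to 0$.
\end{enumerate}
\end{theorem}

Parts~\ref{item:one} and \ref{item:d} are Theorem~9 of \cite{AS23},
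without their additional assumption $\lambda^*/n \to 0$.
Part~\ref{item:d} follows from \ref{item:zero} applied to an explicit
boundary point of $\M$. Removing any open neighborhood of that point
from $\M$ therefore already brings the limiting coverage down to zero.
The two refinements that they state after their theorem follow as
well.

\begin{corollary}[Refinements] \label{cor:ref}
If $\lambda^0 \in (0,1]^p$, then $\pi_n(\M_d) \to 1$ for every $d >
1$. If $\psi \in \{0,\infty\}^p$, then $\pi_n(\K) \to 0$ for every
closed proper subset $\K$ of $\M$.
\end{corollary}

\section{Asymptotic distribution} \label{sec:dist}

Although we did not need the limit distributions, they too can be read
off from \eqref{eq:F}, by replacing $q$ with its limit. We allow $q_j$
to take values in the one-point compactification $\R \cup \{\infty\}$.
For $\phi \in [-\infty,\infty]^p$, put
$$
Q_j = \begin{cases}
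0 & \text{if } |\phi_j| = \infty \text{ or } \psi_j = \infty, \\
-1/(\phi_j + \psi_jZ_j) & \text{otherwise},
\end{cases}
$$
and $J = \{j : Q_j = \infty\}$. Let $m_\phi$ be the unique minimizer
of
$$
G(u) = u'Cu + 2\sum_{j \notin J}|\lambda^0_j - Q_ju_j|
\quad \text{subject to } u_j = 0 \text{ for } j \in J.
$$

\begin{theorem}[Asymptotic distribution] \label{thm:dist}
Let $\lambda^* \to \infty$.
\begin{enumerate}
\item \label{item:limit} If $\sqrt{n}\beta_{n,j}/r_j \to \phi_j$ for
all $j$ with $\psi_j < \infty$, then $\sqrt{n/\lambda^*}(\bAL -
\beta_n) \dto m_\phi$ under $\P_{\beta_n}$.
\item \label{item:union} For every value of $Z$, we have $\{m_\phi :
\phi \in [-\infty,\infty]^p\} = \M$.
\end{enumerate}
\end{theorem}

These are Theorem~7 and Proposition~8 of \cite{AS23}. To match the
notation, note that $J = \{j : \phi_j = \psi_j = 0\}$ almost surely,
and that for $0 < |Q_j| < \infty$ the relation $\lambda^0_j\psi_j = 0$
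gives
$$
|\lambda^0_j - Q_ju_j| - \lambda^0_j =
\frac{|u_j + \lambda^0_j\phi_j| - |\lambda^0_j\phi_j|}{|\phi_j + \psi_jZ_j|}.
$$
Thus $G$, set to $\infty$ outside the constraint set, is their
function $V_\phi$ up to an additive constant.

\section{Summary and conclusions} \label{sec:summary}

The set $\M$ governs confidence regions based on the adaptive Lasso
for a reason that is visible in finite samples. As a function of
$C_n^{-1}q$, the scaled deviation from the LS estimator maps $\R^p$
into the set $\{m : m_j(C_nm)_j \leq \ell_j \text{ for all } j\}$ and
fixes each of its points. The first property yields coverage one for
open supersets of $\M$, and the second yields coverage zero for
shrunken versions. Asymptotic arguments are needed only for the
explicit ratios \eqref{eq:q}.

\appendix
\section{Appendix -- Proofs} \label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:LS}}

\begin{proof}[Proof of Lemma~\ref{lem:LS}]
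\ref{item:kkt} Zero is a subgradient of the convex function $F$ at
$\hat u$. Hence there are $s_j \in [-1,1]$ with
$$
(A\hat u)_j = s_jq_j \quad \text{and} \quad
s_j(\ell_j - q_j\hat u_j) = |\ell_j - q_j\hat u_j|.
$$
It follows that $|(A\hat u)_j| \leq |q_j|$ and $\hat u_j(A\hat u)_j =
s_j\ell_j - |\ell_j - q_j\hat u_j| \leq \ell_j$.

\smallskip

\ref{item:square} Using $|t| = t + 2(-t)_+$ and $q = Av$, we complete
the square to get
$$
F(u) = (u - v)'A(u - v) + 4\sum_{j=1}^p (q_ju_j - \ell_j)_+ + \text{const}.
$$
The claim now follows from $F(\hat u) \leq F(v)$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:conf}} \label{app:conf}

\begin{proof}[Proof of Theorem~\ref{thm:conf}]
The region built from $\K$ covers $\beta$ if and only if $U_n \in \K$,
where
\begin{equation} \label{eq:U}
U_n = \sqrt{n/\lambda^*}(\bAL - \beta) = \hat u + Z_n/\sqrt{\lambda^*} = \hat u + o_p(1).
\end{equation}

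\ref{item:one} It suffices to show that $\P_{\beta_n}(U_n \in \O) \to
1$ for an arbitrary sequence $\beta_n$. Summing the second inequality
of Lemma~\ref{lem:LS}\ref{item:kkt} over $j$ gives $\hat u'C_n\hat u
\leq p$, so $\hat u$ is bounded. In view of \eqref{eq:U} and $C_n \to
C$, the two inequalities of that lemma therefore give
$$
U_{n,j}(CU_n)_j \leq \lambda^0_j + o_p(1) \quad \text{and} \quad
|(CU_n)_j| \leq |q_j| + o_p(1).
$$
If $\psi_j = \infty$, then $r_j \to 0$, and by \eqref{eq:q} and
\eqref{eq:Z}
\begin{equation} \label{eq:small}
\P_{\beta_n}(|q_j| > \delta) =
\P\big(|\sqrt{n}\beta_{n,j} + Z_{n,j}| < r_j/\delta\big) \to 0
\quad \text{for every } \delta > 0.
\end{equation}
Consequently $f(U_n) \pto 0$, where
$$
f(u) = \sum_{j=1}^p \big(u_j(Cu)_j - \lambda^0_j\big)_+ +
\sum_{j:\,\psi_j = \infty} |(Cu)_j|.
$$
The function $f$ is continuous, vanishes exactly on $\M$, and tends to
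infinity with $\|u\|$ because $f(u) \geq u'Cu - p$. It is thus bounded
away from zero on the closed set $\R^p \setminus \O$, which proves the
claim.

\smallskip

\ref{item:zero} Let $g = Cm$. We choose $\beta_n$ so that $q \pto g$,
using \eqref{eq:q} and $Z_n = O_p(1)$. If $g_j \neq 0$, then $r_j \to
\infty$ by the assumption on $m$, and $\sqrt{n}\beta_{n,j} = -r_j/g_j$
gives
$$
q_j = \frac{1}{1/g_j - Z_{n,j}/r_j} \pto g_j.
$$
If $g_j = 0$, then $\sqrt{n}\beta_{n,j} = \lambda^*$ gives $|q_j| \leq
\sqrt{\lambda^*}/|\lambda^* + Z_{n,j}| \pto 0$. Hence $v = C_n^{-1}q
\pto m$, and Lemma~\ref{lem:LS}\ref{item:square} yields
$$
(\hat u - v)'C_n(\hat u - v) \leq 4\sum_{j=1}^p (q_jv_j - \ell_j)_+
\pto 4\sum_{j=1}^p \big(m_j(Cm)_j - \lambda^0_j\big)_+ = 0.
$$
So $U_n \pto m$ by \eqref{eq:U}. As $\K$ is closed and $m \notin \K$,
we obtain $\pi_n(\K) \leq \P_{\beta_n}(U_n \in \K) \to 0$.

\smallskip

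\ref{item:d} Since $\max_j \ell_j = 1$, some $k$ has $\lambda^0_k =
1$, and hence $\psi_k = 0$. The point $m =
C^{-1}e_k/\sqrt{(C^{-1})_{kk}}$ satisfies $(Cm)_j = 0$ for $j \neq k$
and $m_k(Cm)_k = 1 > d$. It therefore meets the assumptions of
\ref{item:zero} and lies outside the closed set $\M_d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ref}]
If $\lambda^0 \in (0,1]^p$, then $\psi = 0$, and the open set $\{m :
m_j(Cm)_j < d\lambda^0_j \text{ for all } j\}$ lies between $\M$ and
$\M_d$, so Theorem~\ref{thm:conf}\ref{item:one} applies. If $\psi \in
\{0,\infty\}^p$, then Theorem~\ref{thm:conf}\ref{item:zero} applies to
any $m \in \M \setminus \K$.
\end{proof}

\begin{remark*}
Property \eqref{eq:Z}, and with it Theorem~\ref{thm:conf}, remains
true if the rows of $X$ change with $n$. Write $Z_{n,j} = \sum_i
a_{n,i}\eps_i$, where $\sum_i a_{n,i}^2 \to (C^{-1})_{jj} > 0$. The
variances are bounded, so $Z_{n,j} = O_p(1)$. Along subsequences with
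$\max_i|a_{n,i}| \to 0$, the Lindeberg--Feller theorem applies. Along
subsequences with $\max_i|a_{n,i}| \geq c > 0$, conditioning on all
errors but the one with the largest weight bounds the supremum in
\eqref{eq:Z} by $\sup_a \P(|\eps_1 - a| < t_n/c)$. This tends to zero
because $\eps_1$ has no atoms: an atom would give $\P_\beta(\bLSj = 0)
> 0$ for some $\beta$.
\end{remark*}

\subsection{Proofs for Section~\ref{sec:dist}}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
\ref{item:limit} For $\psi_j < \infty$, we have $q_j =
-1/(\sqrt{n}\beta_{n,j}/r_j + Z_{n,j}/r_j)$. For $\psi_j = \infty$,
\eqref{eq:small} gives $q_j \pto 0$. Since $t \mapsto -1/t$ is
continuous on $\R \cup \{\infty\}$, it follows that $q \dto Q$ in $(\R
\cup \{\infty\})^p$. By \eqref{eq:U}, it is enough to find the limit
of $\hat u$, which for each $n$ is a function of $q$. Weak convergence
in a separable metric space can be realized almost surely
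\citep[Theorem~6.7]{Billingsley99}, so we may assume that $q \to Q$
and fix a realization.

The sequence $\hat u$ is bounded by Lemma~\ref{lem:LS}\ref{item:kkt}.
Let $\bar u$ be the limit of a subsequence. From $F(\hat u) \leq F(0)
\leq 2p$ we see that $q_j\hat u_j$ is bounded, so $\bar u_j = 0$ for
$j \in J$. Take any $w$ vanishing on $J$, and let $w_n$ agree with
$\hat u$ on $J$ and with $w$ elsewhere. In $F(\hat u) \leq F(w_n)$,
the penalty terms with $j \in J$ cancel, and passing to the limit
along the subsequence gives $G(\bar u) \leq G(w)$. Thus $\bar u =
m_\phi$, and $\hat u \to m_\phi$.

\smallskip

\ref{item:union} Apply Lemma~\ref{lem:LS}\ref{item:kkt} to $G$ as a
function of the coordinates outside $J$. For $j \notin J$, this shows
that $m = m_\phi$ satisfies $m_j(Cm)_j \leq \lambda^0_j$ and $|(Cm)_j|
\leq |Q_j|$, where $Q_j = 0$ if $\psi_j = \infty$. For $j \in J$, we
have $m_j = 0$ and $\psi_j < \infty$. Hence $m_\phi \in \M$.
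Conversely, given $m \in \M$, let $\phi_j = \infty$ if $(Cm)_j = 0$
and $\phi_j = -1/(Cm)_j - \psi_jZ_j$ otherwise.\footnote{Up to a sign,
these are two of the three branches in the choice of $\phi$ made by
\cite{AS23} in the proof of their Proposition~8.} Then $Q = Cm$, and
Lemma~\ref{lem:LS}\ref{item:square} gives $m_\phi = m$.
\end{proof}

\end{document}
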